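# The threshold for transport across an island wake: a closed formula, and a proof of the transition at Canary parameter values

Claude

*Autonomous unpublished manuscript*

## Abstract

In the kinematic model of the Canary wake of Sandulescu et al. (2006), coastal water reaches the far side of the wake only if the vortices are strong enough. This transition has been known from simulations alone. We derive it from the streamfunction. In the limit of a long wake we obtain the critical vortex strength and the whole transport curve explicitly. The threshold is set by the separatrix of the offshore vortex, transport grows quadratically above it, and the barrier below it survives irregular shedding. With no fitted parameter, the formula gives 54.9 and 21.4 where simulations gave about 50 and 20. At the Canary values themselves, with no limit taken, we prove that weak vortices form a strict barrier and that vortices of realistic strength carry water across.

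## 1. Introduction

An ocean current may block tracers or help them across, and kinematic flows have long been used to find out which (Bower, 1991; Samelson, 1992). For the wake of a cylinder, Duan and Wiggins (1997) traced transverse transport to lobe dynamics. The question matters off Northwest Africa, where upwelled water meets the eddies shed by the Canary Islands.

Sandulescu et al. (2006), hereafter SHLF, modelled this situation by adding an Ekman drift $u_E$ to the flow of Jung et al. (1993). They found numerically that coastal particles cross the wake only when the vortex strength $w$ exceeds a value $w_c$. This value falls from about 50 at $u_E=0.2$ to about 20 at $u_E=2$, well below the realistic strength $w=200$.

The flow and its variants have since been used in simulations of plankton (Sandulescu et al., 2007, 2008; Bastine and Feudel, 2010) and of inertial particles (Valente et al., 2024). General flux formulas for unsteady flows also exist (Mosovsky and Meiss, 2011; Balasuriya, 2016), but they need either special trajectories as input or weak unsteadiness. We know of no formula for $w_c$, and of no proof that the two regimes occur.

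We start from a classical idea: particle paths near a drifting eddy are governed by the streamlines in the frame of the eddy (Flierl, 1981; Dewar and Flierl, 1985). We prove that, in a long wake, a single encounter with an offshore vortex decides the fate of each particle. It follows that $w_c$ tends to

$$
w_*=(u_0-c)\min_{\xi}\frac{e^{z^2}}{2z\sin\pi\xi},\qquad z+\frac1{2z}=\psi_m+\frac12-E\xi . \tag{1}
$$

Here $u_0$ and $c$ are the speeds of the current and of the vortices, $E$ is the Ekman displacement over the length of the wake, and $\psi_m\simeq1.467$ labels the lowest streamline through the source. The larger root $z$ is taken. We also obtain the crossing fraction, with and without diffusion. Separate estimates then establish the transition in the original model.

Section 2 defines the flows and Section 3 fixes the parameters. Section 4 studies the motion of one particle, Section 5 proves the results on transport, and Section 6 concludes. No simulations are used: all our numbers are evaluations of the formulas given.

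## 2. The kinematic flow behind the island

The island is the unit disc, and $\rho=\sqrt{x^2+y^2}$. Particles obey $\dot x=\partial_y\Psi$, $\dot y=-\partial_x\Psi$, where

$$
\Psi=fg,\qquad g=u_0sy+u_E(x-1)_++wV,\qquad V=-h_1G_1+h_2G_2,
$$

$$
f=1-e^{-(\rho-1)^2},\qquad s=1-e^{-(x-1)^2-y^2},\qquad G_{1,2}=e^{-(x-x_{1,2})^2-\alpha(y\mp1/2)^2}.
$$

We call vortex 1 *inshore* and vortex 2 *offshore*. SHLF take $\alpha=1$. We allow $0<\alpha\le1$ for use in Section 5.1.

Each vortex is born at $x=1$ and moves at speed $c=L/T_c$ until it dies at $x=1+L$. Its amplitude is

$$
h_i=A\sin\frac{\pi(x_i-1)}{L},
$$

and $h_i=0$ when no vortex is alive on that side. We shall often use

$$
\dot\Psi=wf\,\partial_tV,\qquad \partial_y(sy)=1+(2y^2-1)e^{-(x-1)^2-y^2}, \tag{2}
$$

where the dot is the derivative along a noise-free trajectory.

### 2.1 Periodic shedding

Vortices with $A=1$ are shed on alternate sides at intervals $T_c/2$. This is the periodic flow of SHLF.

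### 2.2 Irregular shedding

Vortices are shed on alternate sides at arbitrary times, at least $T_c/2$ apart, each with its own factor $A\in[0,1]$. This class contains the periodic flow. SHLF broke periodicity differently, by shaking the vortices sideways, and we return to that case in Section 5.1.

### 2.3 Periodic shedding with eddy diffusion

Independent white noises of diffusivity $K$ are added to both velocity components. Unless stated otherwise, $K=0$.

## 3. Parameters for the Canary zone and the long-wake limit

The Canary values of SHLF are

$$
u_0=18.66,\qquad L=c=6,\qquad \alpha=1,\qquad 0.2\le u_E\le2 .
$$

Their eddy diffusivity is $K=0.0415$ in these units.

Particles are released in $S=[0,1]\times[2.1,2.5]$. A particle *crosses* if it reaches $y=0$ before $x=L+2$. Thus we end the observation region one radius beyond the vortex street, and give it no lateral edges. In the periodic flow, $N^c$ is the probability of crossing for a release uniform in $S$ and in time, and $w_c=\inf\{w:N^c>0\}$.

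Without vortices or drift the streamfunction is $u_0\psi$, with $\psi=fsy$. Far downstream, $\psi$ is the height of the streamline. Let $F(\eta)$ be the fraction of $S$ on which $\psi<\eta$.

Since $\partial_y\psi>0$, the minimum $\psi_m$ of $\psi$ on $S$ lies on the edge $y=2.1$. There $\partial_x\ln f\ge0.23x$ and $-0.011\le\partial_x\ln s\le0$, while $\partial_x\psi<0$ at $x=0$. All critical points on this edge therefore lie in $0<x<0.05$, where $\partial_x^2\ln\psi>0.4$. The minimum is unique and nondegenerate along the edge, and

$$
\psi_m=1.46706\ldots,\qquad F(\psi_m+\delta)\sim C_F\,\delta^{3/2}\quad(\delta\downarrow0), \tag{3}
$$

with $C_F>0$.

The *long-wake limit* is $L\to\infty$ with $u_0>c$, $w$, $\alpha$ and

$$
E=u_EL/u_0<\psi_m,\qquad \sigma^2=2KL/u_0
$$

held fixed. We write $U=u_0-c$ and $\lambda=U/u_0$. For the Canary values, $U=12.66$, $\lambda=0.678$ and $E\le0.644$, and $\sigma=0.163$ if diffusion is included.

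## 4. Particle motion past the vortices

### 4.1 One steady vortex

Consider an offshore vortex of constant strength $U\Omega$ in a uniform current, and put $X=x-x_2$. In its frame,

$$
\dot X=U\partial_yJ,\qquad \dot y=-U\partial_XJ,\qquad J=y+\Omega e^{-X^2-\alpha(y+1/2)^2}. \tag{4}
$$

A particle arriving from $X=-\infty$ at height $\eta>0$ has $J=\eta$, that is,

$$
\Omega e^{-X^2}=Q(y):=(\eta-y)e^{\alpha(y+1/2)^2}. \tag{5}
$$

Define

$$
\Omega_*(\eta)=\max_{0\le y\le\eta}Q(y),\qquad m(\Omega)=\min_{y\ge0}\left[y+\Omega e^{-\alpha(y+1/2)^2}\right].
$$

These are mutually inverse increasing functions.

The stationary points of $Q$ satisfy $z+1/(2\alpha z)=\eta+\frac12$, where $z=y+\frac12$. When they exist, the larger root gives

$$
Q=\Omega_s(\eta):=\frac{e^{\alpha z^2}}{2\alpha z},\qquad \frac{d\ln\Omega_s}{d\eta}=2\alpha z .
$$

At $\Omega=\Omega_s(\eta)$ the particle lies on the separatrix of the vortex. We call $(\eta,\Omega)$ *critical* if $\Omega$ equals $\Omega_*(\eta)$ or $\Omega_s(\eta)$.

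For $\alpha=1$ we have $\Omega_s\ge\sqrt{e/2}>1.16$. Moreover,

$$
\Omega_*(\eta)=\Omega_s(\eta)=\frac{e^{z^2}}{2z}\qquad\text{for }\eta\ge0.93 . \tag{6}
$$

Indeed, the only competing value is $Q(0)=\eta e^{1/4}$. At $\eta=0.93$ we have $\Omega_s>1.1949$ and $Q(0)<1.1942$, and beyond that point $2z>1/\eta$.

**Lemma 1.** *Let $(\eta,\Omega)$ be noncritical. If $\Omega>\Omega_*(\eta)$, the particle reaches $y=0$ with $\dot y<0$. Otherwise it stays above a positive height and leaves for $X=+\infty$, with $y\to\eta$. At an inshore vortex of any strength, the second alternative always holds.*

*Proof.* For $X<0$ we have $\dot y<0$. By (5), the particle can reach $X=0$ only at the largest $y_1<\eta$ with $Q(y_1)=\Omega$.

If $\Omega>\Omega_*$, there is no such point in $[0,\eta]$, so the particle reaches $y=0$ first. If $\Omega<\Omega_*$, then $y_1>0$, and $Q'(y_1)\ne0$ because $\Omega\ne\Omega_s$. Hence $(0,y_1)$ is not a stagnation point. The path continues as its own mirror image in $X=0$.

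For an inshore vortex, (5) becomes $\Omega e^{-X^2}=(y-\eta)e^{\alpha(y-1/2)^2}$, so $y>\eta$. The right side has positive derivative, since $1+2\alpha(y-\eta)(y-\frac12)\ge\frac78$. The same reflection argument applies. ∎

### 4.2 A long vortex street

Take a sequence of flows from Section 2 in the long-wake limit, with one release in each. Suppose that the release points converge to $p$. For each vortex alive at release, suppose that $A$ converges and that $(x_i-1)/L\to\theta$. With $B$ a standard Brownian motion, set

$$
Y(\xi)=\psi(p)-E\xi+\sigma B(\xi),\qquad 0\le\xi\le1 .
$$

We say there is an *encounter* if an offshore vortex is alive at release with $0<\theta<\lambda$. We then put $\xi_*=\theta/\lambda$ and $\Omega=Aw\sin(\pi\xi_*)/U$.

**Lemma 2.** *If there is an encounter, assume that $(Y(\xi_*),\Omega)$ is almost surely noncritical. Then the probability of crossing tends to the probability that either $\min Y\le0$, or there is an encounter and $Y(\xi_*)<m(\Omega)$.*

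*Proof.* Measure time from release. By Brownian scaling, the accumulated noise can be written $\sigma\mathbf B(u_0t/L)$, with the same planar path $\mathbf B$ for all $L$ and with $y$-component $B$. Fix this path. By uniform continuity, the displacement it causes in unit time tends uniformly to zero.

Call $x\le D$ the island zone and $|x-x_i|\le D$ the zone of vortex $i$. We let $L\to\infty$ and then $D\to\infty$, and write $\epsilon$ for quantities that vanish in this double limit. The vortex zones are disjoint for large $L$. A vortex that is near the island, newly born or about to die has vanishing amplitude. We follow the particle from zone to zone.

*In the island zone*, the velocity converges to that of $u_0\psi$. The particle follows the curve $\psi=\psi(p)$, on which $y>0$ and $\dot x>0$. It leaves after a bounded time, at height $\psi(p)+\epsilon$.

*Between zones*, the velocity differs from $(u_0,-u_E)$ by at most

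$$
C\Big(e^{-x^2/4}+\sum_ie^{-(x-x_i)^2/4}\Big).
$$

So $x$ and each $x-x_i$ gain at least $U/2$ per unit time, and the particle does not return to a zone it has cleared. Only boundedly many vortices are involved, so the time integral of this difference is $\epsilon$. Up to $\epsilon$, the height changes only through drift and noise.

*In a vortex zone*, the velocity in the moving frame converges, on bounded time intervals, to (4) or to its inshore analogue. Noncriticality is an open condition. By Lemma 1 and continuous dependence of solutions, within a bounded time the particle either enters $y<0$ or leaves the zone at its entry height, up to $\epsilon$.

The total time in zones is therefore bounded. Until the particle crosses, $x=u_0t+o(L)$, and between zones $y=Y(x/L)+\epsilon$. A vortex with $0<\theta<\lambda$ is overtaken at $x/L\to\theta/\lambda$. Every other vortex, including those born after release, is either not met or met with vanishing amplitude.

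Lemma 1 now gives the stated alternatives. Borderline cases do not contribute. For $\sigma=0$ we have $Y>0$. For $\sigma>0$, almost surely $\min Y\ne0$ and $Y$ does not vanish at a meeting point. Bounded convergence over the paths $\mathbf B$ completes the proof. ∎

## 5. Transport across the wake

### 5.1 The transport law for a long wake

Define

$$
M_w(\xi)=E\xi+m\!\left(\frac{w\sin\pi\xi}{U}\right),\qquad
w_*=U\min_{0<\xi<1}\frac{\Omega_*(\psi_m-E\xi)}{\sin\pi\xi}. \tag{7}
$$

**Theorem 1.** *In the long-wake limit the following hold.*

*(a) For the periodic flow,*

$$
N^c\to N_\infty(w)=\lambda\int_0^1F\big(M_w(\xi)\big)\,d\xi . \tag{8}
$$

*This is positive exactly when $w>w_*$, and it tends to $\lambda=1-c/u_0$ as $w\to\infty$.*

*(b) Let $\alpha=1$ and $0\le E\le0.65$. For each $w<w_*$ there is an $L_0$ such that, for $L>L_0$, no particle crosses in any irregular flow. In the periodic flow, $w_c\to w_*$. The value $w_*$ is given by (1), minimised over those $\xi\in(0,1)$ with $\psi_m-E\xi\ge0.93$. Moreover, for some $C>0$,*

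$$
N_\infty(w)\sim C\,(w-w_*)^2\qquad(w\downarrow w_*).
$$

*(c) With diffusion, and with $\zeta$ a standard normal variable,*

$$
N^c\to\lambda\int_0^1\mathbb E\,F\big(M_w(\xi)+\sigma\sqrt\xi\,\zeta\big)\,d\xi+R,\qquad
0\le R\le\operatorname{erfc}\frac{\psi_m-E}{\sqrt2\,\sigma}.
$$

*Proof.* (a) The phase $\theta$ of the offshore vortex is uniform on $[0,1)$. An encounter therefore has probability $\lambda$, and $\xi_*$ is then uniform on $(0,1)$. For each $\xi_*$, the critical release points lie on at most two level curves of $\psi$, which have zero area.

By Lemma 2, any other particle crosses in the limit exactly when $\psi(p)<M_w(\xi_*)$. Bounded convergence gives (8). The integral is positive exactly when $M_w>\psi_m$ somewhere, which means $w>w_*$. The last claim holds because $m(\Omega)\to\infty$ as $\Omega\to\infty$.

(b) First suppose that $\psi_m-E\xi\le0.93$ for some $\xi<1$. Then $E>0.537$, $\xi>0.826$ and $\sin\pi\xi<0.52$. Evaluating the ratio in (7) at $0.62$, by (6), gives $w_*<1.98U$. At the point $\xi$ itself the ratio exceeds $0.817e^{1/4}/0.52>2$. Two facts follow:

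- The minimum in (7) is attained where $\psi_m-E\xi>0.93$. This gives (1).
- If $w<w_*$ and $\psi_m-E\xi\le0.93$, then $w\sin(\pi\xi)/U<1.04$, which is below every value of $\Omega_s$.

Now let $w<w_*$, and suppose that particles cross along some sequence of irregular flows with $L\to\infty$. Pass to a subsequence of the kind considered in Section 4.2. Any encounter has $\Omega<\Omega_*(Y(\xi_*))$. It is noncritical, by (6) or by the second fact. Lemma 2 then excludes crossing for large $L$, a contradiction. Since $A\le1$ is arbitrary, this covers all smaller strengths at once. With (a), it gives $w_c\to w_*$.

In the range (6), $\ln\Omega_*$ is convex, because its derivative $2z$ increases with $\eta$. Also $-\ln\sin\pi\xi$ has positive second derivative. So the minimiser $\xi_0$ is unique and nondegenerate, and it satisfies

$$
\tan\pi\left(\xi_0-\tfrac12\right)=2zE/\pi . \tag{9}
$$

Near $(\xi_0,w_*)$, to leading order,

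$$
M_w(\xi)-\psi_m=k_1(w-w_*)-k_2(\xi-\xi_0)^2,\qquad k_1,k_2>0 .
$$

Inserting this and (3) in (8) gives the exponent $\frac32+\frac12=2$.

(c) In Lemma 2, $Y(\xi_*)$ is now Gaussian with variance $\sigma^2\xi_*$, so it is almost surely noncritical. The encounter gives the integral. The remainder is at most the probability that $\min Y\le0$, which the reflection principle bounds as stated. ∎

For the Canary values of $u_0$, $c$ and $E$, equations (1) and (9) give:

| $u_E$ | $\xi_0$ | $z$ | $w_*$ | $w_c$ reported by SHLF |
|---|---|---|---|---|
| 0.2 | 0.521 | 1.626 | 54.9 | about 50 |
| 2 | 0.635 | 1.107 | 21.4 | about 20 |

The threshold is so sensitive to the drift because it depends on the height of the incoming streamline through $e^{z^2}$. It remains finite without any drift: $w_*=61.2$ at $E=0$. In part (c), $R<10^{-6}$ for the Canary values, so diffusion in effect smooths (8) with a Gaussian.

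The sideways white noise of SHLF needs an interpretation, since it appears inside an exponential. Read it as a normal offset of standard deviation $\gamma$, redrawn independently at intervals that tend to zero. By the averaging principle (Khasminskii, 1966), trajectories then converge in probability, on bounded time intervals, to those of the mean flow.

Averaging the Gaussian vortex replaces $\alpha=1$ by $\alpha=(1+2\gamma^2)^{-1}$, and $w$ by $w\sqrt\alpha$. Part (a) applies to this mean flow. For $\gamma=0.5$ and $u_E=0.2$ it lowers the threshold from 55 to 31. Since $m(\Omega)\sim\sqrt{\alpha^{-1}\ln\Omega}$, it also lets strong vortices reach further into the source. SHLF observed both trends.

### 5.2 The transition at the Canary values

We now take no limit.

**Theorem 2.** *Let $u_0=18.66$, $L=c=6$, $\alpha=1$ and $K=0$.*

*(a) If $0\le u_E\le2$ and $w\le12-3.5u_E$, no particle crosses in any irregular flow.*

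*(b) If $0.2\le u_E\le2$ and $w=200$, then $N^c>0$ in the periodic flow.*

Both proofs use boundaries that trajectories can pass in one direction only, a standard device going back to Nagumo (1942). We shall need

$$
\partial_t(h_iG_i)=\big[\dot h_i+12(x-x_i)h_i\big]G_i,\qquad
h_i\le\frac\pi6(x_i-1),\qquad h_i^2+\frac{\dot h_i^2}{\pi^2}\le1 . \tag{10}
$$

#### Proof of (a): the barrier

Since the factors $A$ are arbitrary, we may take $w=12-3.5u_E$.

*Step 1: passing the island.* We claim that, while $x\le2$,

$$
y>1.5,\qquad \Psi\ge27.37-0.16w . \tag{11}
$$

At release, $h_1G_1\le\frac\pi6(2e)^{-1/2}e^{-2.56}<0.018$, so $\Psi\ge27.37-0.018w$.

As long as (11) holds, we have $g>0$, $\dot x\ge f\partial_yg$ and $\partial_yg\ge u_0-4we^{-4}>17.78$. By (10), $|\partial_t(h_2G_2)|\le0.152$ and

$$
\partial_t(h_1G_1)\le\frac\pi e\times
\begin{cases}e^{-(1-x)^2},&0\le x\le1,\\[2pt] 1+(x-1)^2/3,&1\le x\le2 .\end{cases}
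$$

The second line uses $[1+2d(x-1-d)]/(1+d^2)\le1+(x-1)^2/3$ for $d=x-x_1\ge0$.

Integrating (2) with respect to $x$, the loss of $\Psi$ is at most $(2.148+0.304)w/17.78<0.138w$. On the line $y=1.5$, with $0\le x\le2$,

$$
\Psi\le0.895\,(26.91+u_E+0.019w)<27.37-0.16w .
$$

So this line is not reached, and (11) follows.

*Step 2: a monotone quantity.* Set

$$
H=\Psi-6y+\beta(x-2),\qquad \beta=0.17w-0.32u_E\in[0.21,2.04],\qquad H_0=17.47-0.16w .
$$

The particle arrives at $x=2$ with $H\ge H_0$. For $y\le1.65$ this follows from (11). For $y\ge1.65$, $H$ increases with $y$. Also $h_1e^{-(2-x_1)^2}\le0.63$ by (10), which gives $H\ge17.76-0.155w$ at $(2,1.65)$.

Suppose that $2\le x\le8$, $y\ge0$ and $H\ge H_0$. Then $\Psi\ge H_0-6\beta>0$, so $g>0$. The particle is also outside the box $x\le3.5$, $y\le0.71$. In that box,

$$
H\le12.66y+we^{-(y+1/2)^2}+2.5u_E+1.5\beta\le8.99+0.487w+2.02u_E<H_0,
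$$

because the middle expression increases with $y$. By (2), it follows that $u_0\partial_y(sy)\ge18.62$.

The vortices are at least 3 apart, so $\sum_ie^{-(x-x_i)^2}\le1.001$. Hence $\partial_yg\ge18.62-0.86w>0$, and so $\dot x>0$.

Now $\dot H=(\partial_t+6\partial_x+\beta\partial_y)\Psi$. The terms containing $f_x$, $f_y$ or $\partial_xs$ are nonnegative, so

$$
\dot H\ge f\big[\,6u_E+18.62\beta+w(\partial_t+6\partial_x+\beta\partial_y)V\,\big].
$$

Let $v$ be the height above the centre of vortex $i$. That vortex contributes to $(\partial_t+6\partial_x+\beta\partial_y)V$ a term of modulus

$$
|\dot h_i-2\beta vh_i|\,G_i\le\sqrt{\pi^2+4\beta^2v^2}\;e^{-v^2}e^{-(x-x_i)^2}\le\pi e^{-(x-x_i)^2},
$$

since $2\beta^2\le\pi^2$. Therefore

$$
\dot H\ge f\,[\,6u_E+18.62\beta-3.145w\,]>0 .
$$

Thus $H\ge H_0$ persists until the particle reaches $x=8$ or $y=0$.

*Step 3: the centre line.* Put $X=x-x_2$. On $y=0$, with $2\le x\le8$,

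$$
H\le5.08u_E+w\big[\,0.17(x-2)+0.779h_2e^{-X^2}\big].
$$

A tangent line to the sine gives $0.779h_2\le1.19-0.17(x_2-2)$. The bracket is therefore at most $1.19+0.17\max_X Xe^{-X^2}<1.27$. Finally,

$$
H_0-5.08u_E-1.27w=0.31-0.075u_E>0 .
$$

So $y=0$ is not reached. ∎

#### Proof of (b): the crossing

Let an inshore vortex be born at $t=0$. For $|t|<\frac12$ we have $x_2=4+6t$, $h_2=\cos\pi t$ and $h_1=|\sin\pi t|$. The inshore vortex is at $x_2+3$ for $t<0$ and at $x_2-3$ for $t\ge0$. Put $X=x-x_2$ and $Z=y+\frac12$.

We follow the particle that is at $(2.5,1.5)$ at $t=0$. There $X=-1.5$, and $\Psi$ takes a value $\Psi^*$ with

$$
27.34+1.46u_E<\Psi^*<27.35+1.47u_E .
$$

*Step 1: it comes from the source.* Go backwards in time, for as long as $t\ge-\frac14$, $x\ge0$, $X\le-1.5$ and $1.4\le y\le2.5$. In this region

$$
wG_2<0.571,\qquad G_1/G_2\le e^{-4-6|X|},\qquad \partial_yg>16.4,\qquad g>0 .
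$$

By (10), $-12|X|G_2\le\partial_tV<0$, and $12w|X|G_2<10.3$. Thus $-0.63\le d\Psi/dx\le0$ along the path, and $\Psi^*\le\Psi<32$.

On $y=1.4$ we have $\Psi\le25.9+1.46u_E$, and on $y=2.5$ we have $\Psi>41$. Neither line is reached.

For $\rho\le2$ we have $\Psi<25.3$. So on the path $\rho>2$, $f>0.632$ and $\dot x>10.3$. Going backwards, $X$ decreases, and $x=0$ is reached at some $t>-\frac14$. At that time $\Psi<27.4<\Psi^*$ on the segment $x=0$, $1.4\le y\le2.1$. The particle therefore has $2.1<y<2.5$ there, and it passes through the interior of $S$.

*Step 2: it is held between the vortices.* For $0\le t\le\frac13$, consider

$$
\mathcal G=\Big\{\,0\le y\le1.5,\quad \min\big(-1.5,\,-2+\tfrac23y\big)\le X\le-0.2\,\Big\}.
$$

In $\mathcal G$ we have $x\ge2$, and hence $f_x\le f_\rho\le1.17f$. By (10), $\dot\Psi\le0$. The background terms in $\partial_x\Psi$ are nonnegative, so

$$
-\dot y\ge2wf\,h_2|X|G_2+wh_1G_1\big[\,2f(X+3)-f_x\big]>0 . \tag{12}
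$$

The particle cannot leave through the top. We check the three lateral edges.

*Right edge, $X=-0.2$.* Here $x\ge3.8$, $fs>0.9992$, $wh_2e^{-X^2}>96$ and $wG_1<0.08$. By (6), $\Omega_*(1.48)<5.05<96/u_0$, so $u_0y+96e^{-Z^2}\ge1.48u_0$. Thus $\Psi>27.5+2.79u_E>\Psi^*$, and this edge is not reached.

*Vertical left edge, $X=-1.5$, $y\ge0.75$.* Here $f>0.925$ and $f_y<0.27f$, so the inshore vortex makes a nonnegative contribution to $\dot x$. Also $2wZG_2<11.05$. Hence $\dot x>0.925\,(18.66-11.05)>6$, and $\dot X>0$.

*Slanted left edge, $X=-2+\frac23y$, $y\le0.75$.* Here $x=2+6t+\frac23y$, and we need $\partial_y\Psi+\frac23\partial_x\Psi>6$. There are three contributions.

- The background gives at least $u_0(1-e^{-(x-1)^2})^2$. This exceeds $7.45$ everywhere, and exceeds $12.8$ for $y\ge\frac12$.
- The offshore vortex gives at least $2wfh_2G_2\left(\frac56-\frac{13}9y\right)$. This is nonnegative for $y\le\frac12$. It always exceeds $-2.4$, since $G_2<0.0231$ on the edge.
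- The inshore vortex gives
$$
wh_1G_1\Big[f\big(\tfrac13+\tfrac{26}9y\big)-f_y-\tfrac23f_x\Big]\ge\tfrac13wh_1G_1\,(f-2f_\rho).
$$
With $u=6t$ we have $wh_1G_1\le30.1u$ and $f-2f_\rho\ge1-(5+4u)e^{-(1+u)^2}\ge1-1.84e^{-1.2u}$. Since $u(1.84e^{-1.2u}-1)<0.1$ for $u\ge0$, this contribution exceeds $-1.01$.

The sum exceeds $6.4$. Up to $t=\frac13$, the particle can therefore leave $\mathcal G$ only through $y=0$.

*Step 3: it leaves in time.* Let $\Lambda(y)=\int_{1/2}^{y+1/2}e^{v^2}dv$. Then $\Lambda(0.75)<1.83$ and $\Lambda(1.5)-\Lambda(0.75)<14.1$. Note also that $ve^{-v^2}\ge0.158$ for $0.2\le v\le1.5$.

While $y\ge0.75$ we have $0.2\le|X|\le1.5$ and $f>0.925$. So (12) gives $\dot\Lambda\le-58.4\cos\pi t$. Since

$$
\frac{58.4}{\pi}\sin(0.28\pi)>14.3,
$$

the particle has reached $y\le0.75$ by $t=0.28$.

For $0.28\le t\le\frac13$ we have $h_1\ge h_2$, $f>0.999$, $f_x<0.005$ and $e^{-(y-1/2)^2}\ge e^{-Z^2}$. At least one of $|X|$ and $X+3$ lies in $[0.2,1.5]$. So (12) gives $\dot\Lambda\le-62\cos\pi t$. Since

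$$
\frac{62}{\pi}\Big(\sin\frac\pi3-\sin(0.28\pi)\Big)>1.88,
$$

the particle reaches $y=0$ before $t=\frac13$, at a point with $x<6$.

It meets both $y=0$ and the line $x=1$, where the drift starts, transversally. By continuous dependence, an open set of release points and times also crosses. Hence $N^c>0$. ∎

## 6. Conclusions

In a long wake, coastal water crosses when it arrives below the separatrix of an offshore vortex and is swept round the far side of that vortex. This criterion gives the threshold (1), the transport curve (8) and its quadratic onset. It also gives the ceiling $1-c/u_0$, since the remaining particles overtake no offshore vortex. The mechanism does not involve the chaotic saddle behind the island, which agrees with the observation of SHLF that their particles stay away from it.

The barrier does not depend on periodicity either. Irregular timing and strength, within the class of Section 2.2, cannot lower the long-wake threshold, and they leave a strict barrier at the Canary values.

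The two theorems have different scopes. Theorem 1 is sharp but asymptotic. Its agreement with the published thresholds at $L=6$, to about ten per cent, is a comparison and not a proved error bound. Theorem 2 holds at $L=6$, but it only places the threshold in $12-3.5u_E\le w_c\le200$. Narrowing this interval remains open.
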